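\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{cond}{Condition}[section]
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the LDP for stochastic vortices]{A short proof of the sample-path large deviation principle for the 2-D stochastic vortex dynamics}
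\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ge proved a sample-path large deviation principle for the empirical measure of viscous point vortices on the torus, started from data of finite energy. We give a short, self-contained proof. For the lower bound we use a change of measure that switches off the Biot--Savart interaction above a vanishing length scale. The perturbed particles then follow a linear Fokker--Planck equation, so no existence, uniqueness or regularity theory for the Navier--Stokes equation is needed. The singular terms are controlled by a few elementary heat kernel inequalities. The proof also replaces the hypothesis on the initial energy by a weaker one, which is necessary and sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the sample-path large deviation principle (LDP) of Chen and Ge \cite{CG} for stochastic point vortices.

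On the torus $\T=\R^2/\Z^2$, with distance $r(x,y)$, let $\N$ be the mean-zero solution of $-\Delta\N=\delta_0-1$. The Biot--Savart kernel is $\K=(\partial_2\N,-\partial_1\N)$; the opposite orientation would change nothing below. Given $\nu>0$, consider
\begin{equation}\label{sde}
dX_i=\frac1n\sum_{j\ne i}\K(X_i-X_j)\,dt+\sqrt{2\nu}\,dB_i,\qquad i=1,\dots,n,
\end{equation}
where the $B_i$ are independent planar Brownian motions, independent of the initial positions. We study $\rho_n(t)=\frac1n\sum_i\delta_{X_i(t)}$. We set $\K(0)=0$, so that the drift of $X_i$ is $(\K*\rho_n)(X_i)$.

For suitable initial data, $\rho_n$ converges to a solution of the vorticity equation
\[
\partial_t\rho+\dv\big(\rho\,(\K*\rho)\big)=\nu\Delta\rho .
\]
Results of this kind, in the plane or on the torus, are due to Osada \cite{Os}, to Fournier, Hauray and Mischler \cite{FHM}, and to Jabin and Wang \cite{JW}, among others. The LDP gives the exponential cost of following any other path.

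\subsection{Large deviations for particle systems with singular kernel}

For regular interactions the sample-path LDP goes back to Dawson and G\"artner \cite{DG}; see also \cite{BDF}. One classical method removes the interaction by Girsanov's theorem and compares the system with independent particles \cite{BB}. Hoeksema, Holding, Maurelli and Tse \cite{HHMT} extended this method to a class of singular drifts. The kernel $\K$, which just fails to be square integrable, lies outside that class.

Results for more singular kernels follow the scheme of Kipnis, Olla and Varadhan \cite{KOV}. The upper bound comes from exponential martingales. For the lower bound one adds a regular external field, proves convergence to the perturbed \emph{nonlinear} equation, and approximates a general path by solutions of such equations. This is the route of Fontbona \cite{Fo} in dimension one, of Chen and Ge \cite{CG} for \eqref{sde}, and of Hess-Childs \cite{HC} for sub-Coulomb Riesz flows in dimension at least three. The recent LDP of Ji \cite{Ji} for a Dean--Kawasaki equation with Coulomb interaction also rests on the well-posedness of a nonlinear controlled equation.

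In \cite{CG} this route requires uniqueness and stability for the perturbed vorticity equation with finite-energy data. It also requires smoothness and positivity of Navier--Stokes solutions, and an approximation of paths in four pieces, one of which runs such a solution backwards. We avoid all of these steps by removing the interaction only partially.

\subsection{Notations and definitions}

Let $\Pc$ be the compact space of probability measures on $\T$ with the quadratic Wasserstein distance $d$. Fix $T>0$, and give $\C=C([0,T];\Pc)$ the uniform distance $d_T$. A path $\rho\in\C$ belongs to $AC$ if there is $m\in L^1(0,T)$ with $d(\rho(p),\rho(q))\le\int_p^qm$ for all $0<p\le q<T$. In that case the distribution $\partial_t\rho(t)$ exists for a.e.\ $t$. We identify measures with their densities, and write $\la\cdot,\cdot\ra$ for the duality pairing on $\T$. For a distribution $g$ and time-dependent vector fields $a,b$, put
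\begin{gather*}
\|g\|_{-1,\gamma}^2=\sup_{f\in C^\infty(\T)}\big\{2\la f,g\ra-\la|\nabla f|^2,\gamma\ra\big\},\\
(a,b)_\rho=\int_0^T\la a(t)\cdot b(t),\rho(t)\ra\,dt,\qquad \|b\|_\rho^2=(b,b)_\rho .
\end{gather*}
The energy, and the energy--dissipation functional of \cite{CG}, are
\begin{gather*}
e(\gamma)=\frac12\iint\N(x-y)\,\gamma(dx)\gamma(dy),\\
Q_T(\rho)=\sup_{t\le T}\Big\{e(\rho(t))+\frac\nu2\int_0^t\|\rho(\tau)-1\|_2^2\,d\tau\Big\}.
\end{gather*}

All our smoothing is done with the heat kernel
\[
\Phi_s(x)=\frac1{4\pi s}\sum_{k\in\Z^2}e^{-|x+k|^2/4s}=\sum_{k\in\Z^2}e^{-4\pi^2|k|^2s}e^{2\pi ik\cdot x},\qquad \Phi_0=\delta_0 .
\]
The first series shows that $s\Phi_s(x)$ increases with $s$, and that
\begin{equation}\label{heat}
\|\Phi_s\|_\infty\le C/s\quad(s\le2),\qquad|\nabla\Phi_s|\le Cs^{-1/2}\Phi_{2s},\qquad d(\Phi_s*\gamma,\gamma)\le2\sqrt s .
\end{equation}
We have $\N=\int_0^\infty(\Phi_\sigma-1)\,d\sigma$. Let $\N_s=\Phi_s*\N=\int_s^\infty(\Phi_\sigma-1)\,d\sigma$ and $\K_s=\Phi_s*\K$. For $s>0$ define the following continuous functions on $\Pc$:
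\begin{align*}
D_s(\gamma)&=\la\Phi_s*\gamma,\gamma\ra=\|\Phi_{s/2}*\gamma\|_2^2=\sum_k e^{-4\pi^2|k|^2s}|\hat\gamma(k)|^2\ge1,\\
E_s(\gamma)&=\tfrac12\la\N_s*\gamma,\gamma\ra=e(\Phi_{s/2}*\gamma)=\tfrac12\int_s^\infty(D_\sigma(\gamma)-1)\,d\sigma,\\
\theta_s(\gamma)&=sD_s(\gamma).
\end{align*}
As $s\downarrow0$, we have $E_s\uparrow e$ and $D_s-1\uparrow\|\cdot-1\|_2^2$. Hence $e$ and $Q_T$ are nonnegative, convex and lower semicontinuous, and
\begin{equation}\label{L2}
\int_0^T\|\rho(t)\|_2^2\,dt\le T+\frac2\nu Q_T(\rho).
\end{equation}
The Fourier series gives $\|\nabla\N_s\|_\infty\le\Phi_s(0)$, so for $s\le1$
\begin{equation}\label{lip}
|E_s(\gamma)-E_s(\gamma')|\le Cs^{-1}d(\gamma,\gamma').
\end{equation}

\subsection{Statement of the main result}

Let $\X_n$ be the set of empirical measures of $n$ distinct points. We always assume $\rho_n(0)\in\X_n$ a.s. Then \eqref{sde} has a unique global strong solution without collisions, by the following standard argument (cf.\ \cite{Ta}). The function $H=\sum_{i\ne j}\N(X_i-X_j)$ is bounded below, blows up at collisions, and is conserved by the drift. Since $\Delta\N=1$ off the origin, $H-2\nu n(n-1)t$ is a local martingale up to the first collision. By optional stopping, $H$ cannot blow up in finite time.

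If $\rho\in AC$ and $Q_T(\rho)<\infty$, define
\[
\A_T(\rho)=\frac1{4\nu}\int_0^T\big\|\partial_t\rho+\dv\big(\rho\,(\K*\rho)\big)-\nu\Delta\rho\big\|_{-1,\rho(t)}^2\,dt .
\]
Otherwise set $\A_T(\rho)=\infty$.\footnote{References to \cite{CG} are to its arXiv version. There the first display of $\A_T$ has two misprinted signs, and the display defining $d$ lacks the square root. We follow the conventions used in the proofs of that paper.}

Suppose that $\rho_n(0)$ satisfies an LDP on $\Pc$ with speed $n$ and rate function $\I_0$. The hypothesis of \cite{CG} concerns $e_0(\rho_n(0))=\frac1{2n^2}\sum_{i\ne j}\N(X_i(0)-X_j(0))$.

\begin{cond}\label{c1}
$\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\tfrac1n\log P\big(e_0(\rho_n(0))>R\big)=-\infty$.
\end{cond}

We use only the following consequence of it (Lemma \ref{l:cond}).

\begin{cond}\label{c2}
$\I_0(\gamma)=\infty$ whenever $e(\gamma)=\infty$.
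\end{cond}

\begin{thm}[Large deviation principle]\label{main}
Let $\rho_n(0)\in\X_n$ satisfy an LDP with rate function $\I_0$, and assume Condition \ref{c1} or Condition \ref{c2}. Then $\rho_n$ satisfies an LDP on $\C$ with the good rate function
\[
\I_T(\rho)=\I_0(\rho(0))+\A_T(\rho).
\]
That is, $\I_T$ has compact sublevel sets, and for closed $F\subset\C$ and open $G\subset\C$,
\[
\limsup_{n\to\infty}\frac1n\log P(\rho_n\in F)\le-\inf_F\I_T,\qquad
\liminf_{n\to\infty}\frac1n\log P(\rho_n\in G)\ge-\inf_G\I_T .
\]
\end{thm}

\begin{rem}
Under Condition \ref{c1} this is \cite[Theorem 1.2]{CG}. Lemma \ref{l:cond} shows that the variant \cite[Theorem 1.3]{CG} is covered too. Condition \ref{c2} is also necessary. Indeed, by the contraction principle the conclusion forces $\I_0(\gamma)=\inf\{\I_T(\rho):\rho(0)=\gamma\}$, and this is infinite when $e(\gamma)=\infty$.
\end{rem}

\subsection{Outline of proof}

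The argument rests on two observations.

The first concerns the lower bound. To make the particles follow a path with total drift $b$, we add the feedback control $b-\K_{s_n}*\rho_n$, where $s_n\to0$. The remaining interaction $\K-\K_{s_n}$ has short range and disappears in the limit, which leaves the linear equation $\partial_t\rho+\dv(\rho b)=\nu\Delta\rho$. The feedback is orthogonal to the gradient of $E_{s_n}$, so it does not affect the energy estimate. Since the equation is linear, a single convolution suffices to smooth a general path.

The second is that the nonlinearity, which now appears only in the cost $\|b-\K*\rho\|_\rho^2$, behaves continuously where $Q_T$ is bounded. The error made in replacing $\K$ by $\K_s$ is at most $C\theta_s^{1/2}$ times the dissipation, and bounded energy gives $\theta_s=O(1/\log(1/s))$. A bound of the same form closes the energy estimate.

Several ingredients are borrowed. From \cite{CG} we take the functional $Q_T$, the plan of estimating a mollified energy up to a stopping time, inequality \eqref{i:lady}, the smoothing of paths by a delayed heat flow, and the time-weighted entropy bound behind absolute continuity. We prove each in the form needed here. The symmetrization in \eqref{i:sym} is that of Delort \cite{De} and Schochet \cite{Sc}, and \eqref{i:log} is a version of the logarithmic non-concentration bound of Majda \cite{Ma}. Garc\'ia-Zelada \cite{GZ} used the heat kernel to regularize Coulomb energies. The splitting of scales in \eqref{i:cost} is in the spirit of Hedberg \cite{He}. Conditioning on the initial state is the usual argument for mixtures \cite{Bi}.

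Section \ref{s:proof} proves the theorem from a list of lemmas. These are proved in Sections \ref{s:energy}--\ref{s:lln}.

\section{Proof of the main theorem}\label{s:proof}

\subsection{Perturbed dynamics and exponential martingales}

The singularity of $\K$ is handled by the following inequalities.

\begin{lem}[Convolution estimates]\label{l:ineq}
Let $0<s\le1$ and $\gamma\in\Pc$, and abbreviate $D_s=D_s(\gamma)$, $\theta_s=\theta_s(\gamma)$. Then
\begin{equation}\label{i:log}
\theta_s\le C,\qquad\theta_s\log(1/s)\le2E_s(\gamma)+1 .
\end{equation}
If $\gamma\in\X_n$ or $\gamma\in L^2$, then for every $\varphi\in C^1(\T;\R^2)$,
\begin{align}
\big|\la\varphi\cdot(\K-\K_s)*\gamma,\gamma\ra\big|&\le\|\nabla\varphi\|_\infty\,\theta_s,\label{i:sym}\\
\big|\la(\nabla\N_s*\gamma)\cdot(\K-\K_s)*\gamma,\gamma\ra\big|&\le C\theta_s^{1/2}D_s.\label{i:flux}
\end{align}
If $\gamma\in L^2$, then
\begin{align}
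\la|(\K-\K_s)*\gamma|^2,\gamma\ra&\le C\theta_s^{1/2}\|\gamma\|_2^2,\label{i:cost}\\
\la|\K*\gamma|^2,\gamma\ra&\le C_0\|\gamma\|_2^2.\label{i:lady}
\end{align}
The constants $C$ and $C_0$ are absolute.
\end{lem}

We first treat initial data that concentrate at a single measure.

\begin{cond}\label{c3}
There are $\gamma\in\Pc$ with $e(\gamma)<\infty$, and $s_n\in[1/n,1]$ with $s_n\to0$, such that $d(\rho_n(0),\gamma)\le s_n$ a.s.\ for all large $n$.
\end{cond}

Under this condition put $\mu_n=\Phi_{s_n/2}*\rho_n$, so that $d_T(\mu_n,\rho_n)\le\sqrt{2s_n}$. Given a smooth field $b$ on $[0,T]\times\T$, define
\begin{gather*}
v_n(t)=b(t)-\K_{s_n}*\rho_n(t),\\
\frac{dP^b}{dP}=\exp\Big\{\frac1{\sqrt{2\nu}}\sum_i\int_0^Tv_n(t,X_i)\cdot dB_i-\frac n{4\nu}\|v_n\|_{\rho_n}^2\Big\}.
\end{gather*}
For fixed $n$ the field $v_n$ is bounded and adapted. By Girsanov's theorem, $P^b$ is a probability measure equivalent to $P$, with the same initial law.

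Let $\bP$ stand for either $P$ or $P^b$. Then $dX_i=V_n(t,X_i)\,dt+\sqrt{2\nu}\,dW_i$ for independent $\bP$-Brownian motions $W_i$, where
\[
V_n=\K*\rho_n\quad\text{under }P,\qquad V_n=b+(\K-\K_{s_n})*\rho_n\quad\text{under }P^b .
\]
For smooth $\phi$, It\^o's formula gives
\begin{equation}\label{ito}
\begin{gathered}
d\la\phi,\rho_n\ra=\la\partial_t\phi+\nu\Delta\phi+V_n\cdot\nabla\phi,\rho_n\ra\,dt+dM^\phi,\\
d[M^\phi]=\frac{2\nu}n\la|\nabla\phi|^2,\rho_n\ra\,dt,
\end{gathered}
\end{equation}
with $M^\phi$ a martingale. Recall that a continuous local martingale $M$ with $M(0)=0$ satisfies
\begin{equation}\label{exp}
\bP\Big(\sup_{t\le T}\big(M(t)-\tfrac\kappa2[M](t)\big)\ge l\Big)\le e^{-\kappa l},\qquad\kappa>0,\ l\in\R .
\end{equation}

\begin{lem}[Exponential tightness]\label{l:tight}
Let $\bP=P$, with any initial law, or $\bP=P^b$. For each $a>0$ there is a compact set $\C_a\subset\C$ with $\bP(\rho_n\notin\C_a)\le e^{-an}$ for all $n$.
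\end{lem}

\begin{lem}[Energy estimate]\label{l:energy}
Assume Condition \ref{c3}, and let $\bP=P$ or $\bP=P^b$. There are $\lambda,R_0>0$ such that, for each $R$ and all large $n$,
\[
\bP\big(Q_T(\mu_n)\ge R\big)\le e^{-\lambda n(R-R_0)} .
\]
\end{lem}

\subsection{Proof of upper bound}

For $\phi\in C^\infty([0,T]\times\T)$ set
\begin{align*}
L_\phi(\rho)&=\la\phi(T),\rho(T)\ra-\la\phi(0),\rho(0)\ra-\int_0^T\la\partial_t\phi+\nu\Delta\phi,\rho\ra\,dt,\\
J_\phi(\rho)&=L_\phi(\rho)-(\nabla\phi,\K*\rho)_\rho-\nu\|\nabla\phi\|_\rho^2 .
\end{align*}
The functional $J_\phi$ makes sense on $\X_n$-valued paths and, by \eqref{i:lady}, on paths with $Q_T<\infty$. We say that $\rho$ \emph{has drift} $b$ if $\|b\|_\rho<\infty$ and $L_\phi(\rho)=(\nabla\phi,b)_\rho$ for all $\phi$. This is the weak form of
\begin{equation}\label{fp}
\partial_t\rho+\dv(\rho b)=\nu\Delta\rho .
\end{equation}

\begin{lem}[Variational representation]\label{l:var}
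If $Q_T(\rho)<\infty$, then $\A_T(\rho)=\sup_\phi J_\phi(\rho)$. When this value is finite, $\rho$ has a drift $b$ with $\|b-\K*\rho\|_\rho^2\le4\nu\A_T(\rho)$.
\end{lem}

\begin{prop}[Local upper bound]\label{p:up}
Under Condition \ref{c3}, every $\rho\in\C$ satisfies
\[
\limsup_{n\to\infty}\frac1n\log P\big(d_T(\rho_n,\rho)\le s_n\big)\le-\A_T(\rho).
\]
\end{prop}

\begin{proof}
Let $U_n$ be the event in question. Suppose first that $Q_T(\rho)=\infty$, and fix $R$. By lower semicontinuity, $U_n\subset\{Q_T(\mu_n)\ge R\}$ for large $n$. Apply Lemma \ref{l:energy} and let $R\to\infty$.

Now let $Q_T(\rho)<\infty$ and fix $\phi$. Replacing $\K$ by $\K_s$ in $J_\phi$ gives a continuous functional $J_{\phi,s}$ on $\C$. By \eqref{i:sym}, both at $\rho$ and at $\X_n$-valued paths,
\[
|J_\phi-J_{\phi,s}|\le\|\nabla^2\phi\|_\infty\int_0^T\theta_s\,dt .
\]
The right side is continuous on $\C$. At $\rho$ it is $O(s)$, by \eqref{L2} and $D_s\le\|\cdot\|_2^2$. Letting $n\to\infty$ and then $s\to0$ shows that $J_\phi(\rho_n)\ge J_\phi(\rho)-o(1)$ uniformly on $U_n$.

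By \eqref{ito}, $J_\phi(\rho_n)=M^\phi(T)-\frac n2[M^\phi](T)$. So \eqref{exp} gives $P(U_n)\le e^{-n(J_\phi(\rho)-o(1))}$. Optimize over $\phi$ and use Lemma \ref{l:var}.
\end{proof}

\subsection{Proof of lower bound}

Call a pair $(\rho,b)$ \emph{nice} if $\rho\in\C$, $Q_T(\rho)<\infty$, $b$ is smooth on $[0,T]\times\T$, and $\rho$ is a smooth positive solution of \eqref{fp} on $(0,T]\times\T$.

\begin{lem}[Law of large numbers]\label{l:lln}
Assume Condition \ref{c3}, and let $(\rho,b)$ be nice with $\rho(0)=\gamma$. Then $\rho_n\to\rho$ in $\C$, in $P^b$-probability.
\end{lem}

\begin{lem}[Smoothing]\label{l:smooth}
Suppose that $Q_T(\rho)<\infty$ and $\rho$ has drift $b$. There are nice pairs $(\rho^\eps,b^\eps)$ with
\[
\rho^\eps(0)=\rho(0),\qquad Q_T(\rho^\eps)\le2Q_T(\rho),\qquad\|b^\eps\|_{\rho^\eps}\le\|b\|_\rho,
\]
such that $\rho^\eps\to\rho$ in $\C$ and $\rho^\eps b^\eps\to\rho b$ in $L^1([0,T]\times\T)$ as $\eps\to0$.
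\end{lem}

\begin{lem}[Convergence of the cost]\label{l:cost}
Let $\rho^k\to\rho$ in $\C$ with $\sup_kQ_T(\rho^k)<\infty$. Suppose that $\limsup_k\|b^k\|_{\rho^k}\le\|b\|_\rho<\infty$, and that $(g,b^k)_{\rho^k}\to(g,b)_\rho$ for every continuous field $g$. Then
\[
\limsup_{k\to\infty}\|b^k-\K*\rho^k\|_{\rho^k}\le\|b-\K*\rho\|_\rho .
\]
\end{lem}

\begin{prop}[Local lower bound]\label{p:low}
Assume Condition \ref{c3}. If $\rho(0)=\gamma$ and $G\subset\C$ is an open set containing $\rho$, then
\[
\liminf_{n\to\infty}\frac1n\log P(\rho_n\in G)\ge-\A_T(\rho).
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $(\rho,b)$ is nice. We prove the bound with $c=\frac1{4\nu}\|b-\K*\rho\|_\rho^2$ in place of $\A_T(\rho)$. Since $\K_{s_n}*\rho_n=\Phi_{s_n/2}*(\K*\mu_n)$, the triangle inequality and Jensen's inequality give
\begin{equation}\label{jensen}
\|v_n\|_{\rho_n}\le\sqrt T\,\|b-\Phi_{s_n/2}*b\|_\infty+\|b-\K*\mu_n\|_{\mu_n}.
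\end{equation}
The first term on the right tends to zero.

Take $R>\max\{R_0,Q_T(\rho)\}$. By Lemma \ref{l:energy}, $P^b(Q_T(\mu_n)\le R)\to1$. By Lemma \ref{l:lln}, $\mu_n\to\rho$ in $P^b$-probability. By Lemma \ref{l:cost} with $b^k=b$, the map $\mu\mapsto\|b-\K*\mu\|_\mu$ is upper semicontinuous on $\{Q_T\le R\}$. Hence \eqref{jensen} yields, for every $\delta>0$,
\[
P^b\Big(\tfrac1{4\nu}\|v_n\|_{\rho_n}^2\le c+\delta\Big)\to1 .
\]
In terms of the $P^b$-Brownian motions,
\[
\frac1n\log\frac{dP^b}{dP}=\frac1{4\nu}\|v_n\|_{\rho_n}^2+\frac1{n\sqrt{2\nu}}\sum_i\int_0^Tv_n(t,X_i)\cdot dW_i .
\]
The martingale on the right has quadratic variation $\|v_n\|_{\rho_n}^2/(2\nu n)$, so it tends to zero in $P^b$-probability. Therefore
\[
P(\rho_n\in G)\ge e^{-n(c+2\delta)}\,P^b\Big(\rho_n\in G,\ \frac{dP^b}{dP}\le e^{n(c+2\delta)}\Big)=e^{-n(c+2\delta)}(1-o(1)).
\]

\emph{Step 2.} In general we may assume $\A_T(\rho)<\infty$. Take $b$ from Lemma \ref{l:var} and $(\rho^\eps,b^\eps)$ from Lemma \ref{l:smooth}. For small $\eps$ we have $\rho^\eps\in G$, so Step 1 applies to this pair. By Lemma \ref{l:cost},
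\[
\limsup_{\eps\to0}\|b^\eps-\K*\rho^\eps\|_{\rho^\eps}^2\le\|b-\K*\rho\|_\rho^2\le4\nu\A_T(\rho).\qedhere
\]
\end{proof}

\subsection{General initial data}

\begin{lem}\label{l:cond}
Condition \ref{c1} implies Condition \ref{c2}. The same is true if, in Condition \ref{c1}, $e_0(\rho_n(0))$ is replaced by $e(\zeta_n*\rho_n(0))$ for mollifiers $\zeta_n$ whose supports shrink to the origin.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{l:cond} we may assume Condition \ref{c2}. For $\rho\in\C$ let
\[
\ell^+(\rho)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log P\big(d_T(\rho_n,\rho)<\delta\big),
\]
and define $\ell^-(\rho)$ in the same way with $\liminf$. We use a general fact \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}: an exponentially tight sequence with $\ell^+=\ell^-=-\I$ everywhere satisfies the LDP with rate function $\I$, and $\I$ is good. In view of Lemma \ref{l:tight}, it remains to show that $\ell^+(\rho)\le-\I_T(\rho)\le\ell^-(\rho)$.

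Put $\gamma=\rho(0)$. The initial LDP gives $\ell^+(\rho)\le-\I_0(\gamma)$, which settles the case $\I_0(\gamma)=\infty$. Otherwise $e(\gamma)<\infty$. By a diagonal argument we can choose $s_n\in[1/n,1]$ tending to zero so slowly that the events $A_n=\{d(\rho_n(0),\gamma)\le s_n\}$ satisfy
\[
\frac1n\log P(A_n)\to-\I_0(\gamma),\qquad
\ell^+(\rho)\le\limsup_{n\to\infty}\frac1n\log P\big(d_T(\rho_n,\rho)\le s_n\big).
\]
Conditioning on $A_n$ changes only the initial law, and Condition \ref{c3} holds under $P(\,\cdot\mid A_n)$. Since $\{d_T(\rho_n,\rho)\le s_n\}\subset A_n$, Proposition \ref{p:up} gives $\ell^+(\rho)\le-\I_0(\gamma)-\A_T(\rho)$. Since $P(\rho_n\in G)\ge P(A_n)P(\rho_n\in G\mid A_n)$, Proposition \ref{p:low} gives $\ell^-(\rho)\ge-\I_0(\gamma)-\A_T(\rho)$.
\end{proof}

\section{Convolution inequalities and the energy estimate}\label{s:energy}

\subsection{Proof of Lemma \ref{l:ineq}}

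\begin{proof}
Since $s\Phi_s$ increases with $s$, so does $\theta_s$. Hence $\theta_s\le\theta_1\le C$, and
\[
2E_s(\gamma)\ge\int_s^1\Big(\frac{\theta_\sigma}\sigma-1\Big)d\sigma\ge\theta_s\log(1/s)-1 .
\]
This is \eqref{i:log}.

Integrating the Gaussians in time gives, for $x\ne0$ in $\T$,
\[
\nabla(\N-\N_s)(x)=\int_0^s\nabla\Phi_\sigma(x)\,d\sigma=-\sum_{k\in\Z^2}\frac{x+k}{2\pi|x+k|^2}\,e^{-|x+k|^2/4s}.
\]
Thus $r(x,y)\,|(\K-\K_s)(x-y)|\le2s\Phi_s(x-y)$. As $\K-\K_s$ is odd, the left side of \eqref{i:sym} equals
\[
\frac12\Big|\iint(\varphi(x)-\varphi(y))\cdot(\K-\K_s)(x-y)\,\gamma(dx)\gamma(dy)\Big|\le\|\nabla\varphi\|_\infty\,sD_s .
\]
For \eqref{i:flux}, apply \eqref{i:sym} to $\varphi=\nabla\N_s*\gamma$ and use the Cauchy--Schwarz inequality:
\[
\|\nabla^2\N_s*\gamma\|_\infty\le\sum_{k\ne0}e^{-4\pi^2|k|^2s}|\hat\gamma(k)|\le\big(\Phi_s(0)D_s\big)^{1/2}\le C(D_s/s)^{1/2}.
\]

Now let $\gamma\in L^2$ and $\sigma\le s$. By \eqref{heat}, $\|\nabla\Phi_{\sigma/2}\|_{4/3}\le C\sigma^{-3/4}$. Moreover $D_\sigma\le\min\{\|\gamma\|_2^2,\theta_s/\sigma\}$. Young's inequality gives
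\begin{align*}
\|(\K-\K_s)*\gamma\|_4&\le\int_0^s\|\nabla\Phi_{\sigma/2}\|_{4/3}\|\Phi_{\sigma/2}*\gamma\|_2\,d\sigma\\
&\le C\int_0^\infty\sigma^{-3/4}\min\big\{\|\gamma\|_2^2,\theta_s/\sigma\big\}^{1/2}d\sigma=8C\,\theta_s^{1/4}\|\gamma\|_2^{1/2}.
\end{align*}
Since $\la|u|^2,\gamma\ra\le\|u\|_4^2\|\gamma\|_2$ for any $u$, this proves \eqref{i:cost}. Taking $s=1$ gives \eqref{i:lady}, because $\K_1$ is bounded and $\|\gamma\|_2\ge1$.
\end{proof}

\subsection{Proof of Lemmas \ref{l:cost} and \ref{l:cond}}

\begin{proof}[Proof of Lemma \ref{l:cost}]
For fixed $s$, the fields $\K_s*\rho^k$ converge uniformly to the continuous field $\K_s*\rho$. Expanding the square therefore proves the claim with $\K_s$ in place of $\K$.

Let $R=\sup_kQ_T(\rho^k)$, so that also $Q_T(\rho)\le R$. By \eqref{i:cost}, \eqref{i:log} and \eqref{L2}, every path $\mu$ with $Q_T(\mu)\le R$ satisfies
\[
\|(\K-\K_s)*\mu\|_\mu^2\le C\Big(\frac{2R+1}{\log(1/s)}\Big)^{1/2}\Big(T+\frac{2R}\nu\Big).
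\]
Use the triangle inequality and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cond}]
Let $e(\gamma)=\infty$ and fix $R$. Choose $s\le1$ so that the open set $O=\{E_s>R+1\}$ contains $\gamma$. Since $\N_s\le\N+s$, for large $n$ we have
\[
E_s\le e_0+\frac s2+\frac{\N_s(0)}{2n}\le e_0+1\quad\text{on }\X_n .
\]
Hence
\[
-\I_0(\gamma)\le\liminf_{n\to\infty}\frac1n\log P(\rho_n(0)\in O)\le\limsup_{n\to\infty}\frac1n\log P\big(e_0(\rho_n(0))>R\big).
\]
Let $R\to\infty$. The second assertion follows in the same way, because \eqref{lip} gives $E_s\le e(\zeta_n*\cdot)+1$ on $\Pc$ for large $n$.
\end{proof}

\subsection{Proof of Lemma \ref{l:energy}}

\begin{proof}
Write $s=s_n$, $D=D_s(\rho_n(t))=\|\mu_n(t)\|_2^2$ and $h=\nabla\N_s*\rho_n(t)$. Set $b=0$ if $\bP=P$. The process
\[
Y(t)=E_s(\rho_n(t))+\frac\nu2\int_0^t(D-1)\,d\tau
\]
is continuous, and its maximum over $[0,T]$ is $Q_T(\mu_n)$. By \eqref{lip} and Condition \ref{c3}, $Y(0)\le e(\gamma)+C$.

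Apply It\^o's formula to $E_s(\rho_n)=\frac1{2n^2}\sum_{i,j}\N_s(X_i-X_j)$. The diagonal terms are constant and $\Delta\N_s=1-\Phi_s$, so
\[
dY=\Big[\frac\nu2(1-D)+\frac\nu n(\Phi_s(0)-1)+\la h\cdot V_n,\rho_n\ra\Big]dt+dM,\qquad d[M]=\frac{2\nu}n\la|h|^2,\rho_n\ra\,dt .
\]
Here $\Phi_s(0)/n\le C$, because $s\ge1/n$. The field $\K_s*\rho_n$ is $h$ rotated by a right angle. Thus, under both $P$ and $P^b$,
\[
h\cdot V_n=h\cdot(\K-\K_s)*\rho_n+h\cdot b .
\]
By Jensen's inequality and \eqref{i:lady},
\begin{equation}\label{hD}
\la|h|^2,\rho_n\ra\le\la|\K*\mu_n|^2,\mu_n\ra\le C_0D .
\end{equation}
In particular $|\la h\cdot b,\rho_n\ra|\le\frac\nu8D+\frac{2C_0}\nu\|b\|_\infty^2$.

Let $T_R$ be the first time at which $Y\ge R$. Before $T_R$ we have $E_s(\rho_n)\le R$. Then \eqref{i:flux} and \eqref{i:log} give, for $n$ large depending on $R$,
\[
\big|\la h\cdot(\K-\K_s)*\rho_n,\rho_n\ra\big|\le C\Big(\frac{2R+1}{\log(1/s_n)}\Big)^{1/2}D\le\frac\nu8D .
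\]
So there is $R_0$, independent of $n$ and $R$, such that for $t\le T_R\wedge T$,
\[
Y(t)\le R_0+M(t)-\frac\nu4\int_0^tD\,d\tau\le R_0+M(t)-\frac{\lambda n}2[M](t),\qquad\lambda=\frac1{4C_0}.
\]
The last step uses \eqref{hD}. Now \eqref{exp} yields $\bP(T_R\le T)\le e^{-\lambda n(R-R_0)}$.
\end{proof}

\section{Regularity of trajectories with finite rate function}

\subsection{Proof of Lemma \ref{l:smooth}}

\begin{proof}
Let $\gamma=\rho(0)$ and $j=\rho b\in L^1([0,T]\times\T)$, extended by zero to negative times. Testing \eqref{fp} against Fourier modes gives Duhamel's formula
\begin{equation}\label{duh}
\rho(t)=\Phi_{\nu t}*\gamma-\int_0^t\Phi_{\nu(t-\tau)}*\dv j(\tau)\,d\tau .
\end{equation}
For $\sigma>0$, run the heat flow for a time $\sigma$ and then follow the smoothed path with delay $\sigma$:
\[
\rho_\sigma(t)=\Phi_{\nu(\sigma\wedge t)}*\rho((t-\sigma)^+),\qquad j_\sigma(t)=\Phi_{\nu\sigma}*j(t-\sigma).
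\]
By the semigroup property, $(\rho_\sigma,j_\sigma)$ satisfies \eqref{duh} with the same $\gamma$. Choose a smooth probability density $\chi_\eps$ supported in $[\eps,2\eps]$, and put
\[
\rho^\eps=\int\chi_\eps(\sigma)\rho_\sigma\,d\sigma,\qquad j^\eps=\int\chi_\eps(\sigma)j_\sigma\,d\sigma .
\]
By linearity, this pair satisfies \eqref{duh} too.

The field $j^\eps$ is the space-time convolution of $j$ with the smooth approximate identity $\chi_\eps(\sigma)\Phi_{\nu\sigma}(x)$. It is therefore smooth, vanishes for $t\le\eps$, and converges to $j$ in $L^1$. For $t>0$, the density $\rho^\eps$ is positive by its definition and smooth by \eqref{duh}. Hence $b^\eps=j^\eps/\rho^\eps$, set to zero at $t=0$, is smooth on $[0,T]\times\T$, and $(\rho^\eps,b^\eps)$ solves \eqref{fp}. The Cauchy--Schwarz inequality gives
\[
|j^\eps(t)|^2\le\rho^\eps(t)\int_0^t\chi_\eps(\sigma)\,\Phi_{\nu\sigma}*(\rho|b|^2)(t-\sigma)\,d\sigma .
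\]
Dividing by $\rho^\eps$ and integrating, we get $\|b^\eps\|_{\rho^\eps}\le\|b\|_\rho$.

Convolution with the heat kernel decreases both $e$ and $\|\cdot-1\|_2$. The initial heat flow contributes to the dissipation at most
\[
\frac\nu2\int_0^\infty\big(D_{2\nu t}(\gamma)-1\big)\,dt=\frac12e(\gamma).
\]
Thus $Q_T(\rho_\sigma)\le2Q_T(\rho)$. By \eqref{heat} and the uniform continuity of $\rho$, we also have $d_T(\rho_\sigma,\rho)\to0$ as $\sigma\to0$. Both properties pass to $\rho^\eps$ by the convexity of $Q_T$ and $d^2$.
\end{proof}

\subsection{Absolute continuity}

\begin{lem}\label{l:ac}
If $Q_T(\rho)<\infty$ and $\rho$ has a drift $b$, then $\rho\in AC$.
\end{lem}

\begin{proof}
Take $(\rho^\eps,b^\eps)$ from Lemma \ref{l:smooth}. For $t>0$ set
\[
w=b^\eps-\nu\nabla\log\rho^\eps,\qquad m_\eps(t)^2=\la|w|^2,\rho^\eps\ra,\qquad S(t)=\la\log\rho^\eps,\rho^\eps\ra .
\]
Then $\partial_t\rho^\eps+\dv(\rho^\eps w)=0$. Coupling along the flow of the smooth field $w$ gives
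\begin{equation}\label{ac}
d(\rho^\eps(p),\rho^\eps(q))\le\int_p^qm_\eps\,dt,\qquad0<p\le q\le T .
\end{equation}
Moreover,
\begin{equation}\label{ent}
2\nu S'=2\la(b^\eps-w)\cdot w,\rho^\eps\ra\le\la|b^\eps|^2,\rho^\eps\ra-m_\eps^2 .
\end{equation}

By Jensen's inequality, $0\le S\le\log\|\rho^\eps\|_2^2\le4\|\rho^\eps\|_2^{1/2}$. By \eqref{L2}, $S$ is thus bounded in $L^4(0,T)$, uniformly in $\eps$. H\"older's inequality then bounds $\int_0^Tt^{-1/2}S\,dt$ uniformly in $\eps$. In particular $\liminf_{t\to0}\sqrt t\,S(t)=0$. Multiplying \eqref{ent} by $\sqrt t$ and integrating by parts, we obtain
\[
\int_0^T\sqrt t\,m_\eps^2\,dt\le\sqrt T\,\|b\|_\rho^2+\nu\int_0^Tt^{-1/2}S\,dt .
\]
So a subsequence of $m_\eps$ converges weakly in $L^2(\sqrt t\,dt)$ to some $m$. Since $t^{-1/2}$ belongs to this space, $m\in L^1(0,T)$ and \eqref{ac} passes to the limit.
\end{proof}

\subsection{Proof of Lemma \ref{l:var}}

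\begin{proof}
Let $a=\sup_\phi J_\phi(\rho)$ and $\Lambda(\phi)=L_\phi(\rho)-(\nabla\phi,\K*\rho)_\rho$. If $\rho\in AC$, then
\[
\Lambda(\phi)=\int_0^T\la\phi(t),g(t)\ra\,dt,\qquad g=\partial_t\rho+\dv\big(\rho\,(\K*\rho)\big)-\nu\Delta\rho .
\]
Taking $f=2\nu\phi(t)$ in the definition of $\|g(t)\|_{-1,\rho(t)}$ shows that $a\le\A_T(\rho)$. This inequality is trivial if $\rho\notin AC$.

Conversely, suppose $a<\infty$. Optimizing over multiples of $\phi$ gives $\Lambda(\phi)^2\le4\nu a\|\nabla\phi\|_\rho^2$. By the Riesz representation theorem, there is a field $v$ with $\|v\|_\rho^2\le4\nu a$ and $\Lambda(\phi)=(\nabla\phi,v)_\rho$ for all $\phi$. By \eqref{i:lady} and \eqref{L2}, $\|\K*\rho\|_\rho<\infty$. Hence $\rho$ has drift $b=\K*\rho+v$, and $\rho\in AC$ by Lemma \ref{l:ac}.

It follows that $g(t)=-\dv(\rho(t)v(t))$ for a.e.\ $t$, whence $\|g(t)\|_{-1,\rho(t)}^2\le\la|v(t)|^2,\rho(t)\ra$. Therefore $4\nu\A_T(\rho)\le\|v\|_\rho^2\le4\nu a$, which proves both assertions.
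\end{proof}

\section{Tightness and the limit of the perturbed dynamics}\label{s:lln}

\subsection{Proof of Lemma \ref{l:tight}}

\begin{proof}
Fix $f\in C^\infty(\T)$. By \eqref{ito}, $\la f,\rho_n\ra$ has drift at most $C_f$ in absolute value, and $d[M^f]\le C_f\,dt/n$, with $C_f$ independent of $n$. For the drift we use \eqref{i:sym} and $\theta_s\le C$, with $s=s_n$ under $P^b$. Under $P$ we take $s=1$ and note that $\K_1$ is bounded.

Let $\omega_f(\rho,\eta)$ be the modulus of continuity of $t\mapsto\la f,\rho(t)\ra$. Cut $[0,T]$ into intervals of length $\eta$ and apply \eqref{exp} to $\pm M^f$ on each. For $C_f\eta\le\delta$ this gives
\[
\bP\big(\omega_f(\rho_n,\eta)>4\delta\big)\le2(T/\eta+1)\,e^{-n\delta^2/(2C_f\eta)} .
\]
Let $(f_k,\delta_k)_{k\ge1}$ enumerate the pairs $(f,1/l)$, where $l\ge1$ is an integer and $f$ runs over a countable set of smooth functions dense in $C(\T)$. Choose $\eta_k$ so small that the corresponding bound is at most $2^{-k}e^{-an}$ for every $n\ge1$. Since $\Pc$ is compact, the Arzel\`a--Ascoli theorem shows that
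\[
\C_a=\{\rho\in\C:\ \omega_{f_k}(\rho,\eta_k)\le4\delta_k\text{ for all }k\}
\]
is compact. A union bound finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:lln}}

\begin{proof}
By Lemma \ref{l:tight}, the laws of $\rho_n$ under $P^b$ are tight. It therefore suffices to show that $\la f,\rho_n(t)\ra\to\la f,\rho(t)\ra$ in probability for each smooth $f$ and each $t\in(0,T]$.

Let $\phi$ be the smooth solution on $[0,t]\times\T$ of the linear backward equation
\[
\partial_\tau\phi+\nu\Delta\phi+b\cdot\nabla\phi=0,\qquad\phi(t)=f .
\]
By \eqref{fp}, $\la f,\rho(t)\ra=\la\phi(0),\gamma\ra$. By \eqref{ito}, \eqref{i:sym} and \eqref{L2},
\begin{align*}
\big|\la f,\rho_n(t)\ra-\la\phi(0),\rho_n(0)\ra\big|
&\le|M^\phi(t)|+\|\nabla^2\phi\|_\infty\int_0^t\theta_{s_n}(\rho_n)\,d\tau\\
&\le|M^\phi(t)|+\|\nabla^2\phi\|_\infty\,s_n\Big(T+\frac2\nu Q_T(\mu_n)\Big).
\end{align*}
The martingale has variance $O(1/n)$. The last term tends to zero in probability by Lemma \ref{l:energy}. Finally, $\rho_n(0)\to\gamma$ by Condition \ref{c3}.
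\end{proof}

\end{document}
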